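# Sparse highly connected spanning subgraphs in directed graphs with small independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessy and Thomassé proved that every strongly connected $n$-vertex digraph with independence number $\alpha$ has a strongly connected spanning subgraph with at most $n+2\alpha-2$ edges. We extend this to every connectivity, up to the constant: every strongly $k$-connected $n$-vertex digraph has a strongly $k$-connected spanning subgraph with at most $kn+900k(k+1)\alpha$ edges, and one can be found in polynomial time. The additional term cannot be reduced below $\binom{k+1}{2}\alpha-k$. A key step is that every strongly $k$-connected digraph contains a subdivision of a strongly $k$-connected digraph on $O(k^2\alpha)$ vertices, in which $O(k^2\alpha)$ branch vertices may be prescribed.

We also prove a bound of the same order for strongly $k$-arc-connected directed multigraphs.

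## 1. Introduction

How many of its edges does a strongly $k$-connected digraph really need? On $n$ vertices at least $kn$ edges must be kept, so we call $|E(H)|-kn$ the *excess* of a spanning subgraph $H$. Minimising the excess is NP-hard already for $k=1$, where excess zero means a Hamiltonian cycle. The following general upper bounds are classical. Here $\alpha(D)$ is the independence number of the underlying simple graph $UG(D)$.

1. (Mader [14]) For $n\ge 4k+3$, a strongly $k$-connected $n$-vertex digraph has a strongly $k$-connected spanning subgraph with at most $2k(n-k)$ edges.
2. (Dalmazzo [7]) A strongly $k$-arc-connected $n$-vertex directed multigraph has a strongly $k$-arc-connected spanning subgraph with at most $2k(n-1)$ edges.
3. (Bessy and Thomassé [4]) A strongly connected $n$-vertex digraph $D$ has a strongly connected spanning subgraph with at most $n+2\alpha(D)-2$ edges.

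The first two bounds allow an excess of about $kn$. The third shows that for $k=1$, only a large independent set can force a large excess.

For $k\ge2$, research has concentrated on digraphs that are close to tournaments. Bang-Jensen, Huang, and Yeo [3] obtained excess $136k^2$ for strongly $k$-arc-connected tournaments. Answering a question of Bang-Jensen [1], Kang, Kim, Kim, and Suh [12] obtained excess $750k^2\log_2(k+1)$ for strongly $k$-connected tournaments. Kang extended both results in terms of $\overline\Delta(D)$, the maximum degree of the complement of $UG(D)$.

**Theorem 1.1** (Kang [11]). *A strongly $k$-connected digraph $D$ has a strongly $k$-connected spanning subgraph of excess at most $800k(k+\overline\Delta(D))$. For strongly $k$-arc-connected directed multigraphs the corresponding statement holds with $670$ in place of $800$.*

Recently Zhou, Bang-Jensen, and Yan [16] treated split digraphs of large minimum semidegree.

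Theorem 1.1 does not improve on the general bounds when $D$ consists of two equally large tournaments with few edges between them, although then $\alpha(D)\le2$. To our knowledge, no bound on the excess in terms of $k$ and $\alpha(D)$ was known for any $k\ge2$, even when $\alpha(D)=2$.

We prove such a bound, with the optimal order of growth in both parameters. Let $e(X)$ be the number of edges of $UG(D)$ inside $X$, and define
$$\gamma_k(D):=\max_{X\subseteq V(D)}\bigl(k|X|-e(X)\bigr).$$
Note that $\gamma_1(D)=\alpha(D)$.

**Theorem 1.2.** *For integers $k,n\ge1$, the following hold.*

1. *Every strongly $k$-connected $n$-vertex digraph $D$ has a strongly $k$-connected spanning subgraph with at most $kn+1800\,\gamma_k(D)$ edges, which can be found in polynomial time.*
2. *Every strongly $k$-arc-connected $n$-vertex directed multigraph $D$ has a strongly $k$-arc-connected spanning subgraph with at most $kn+15000\,\gamma_k(D)$ edges.*

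Since $\gamma_k(D)\le\binom{k+1}2\alpha(D)$ by Lemma 2.1, we obtain the following.

**Corollary 1.3.** *In Theorem 1.2, the excess is at most $900k(k+1)\alpha(D)$ in (1), and at most $7500k(k+1)\alpha(D)$ in (2).*

**Remark.**

1. For all $k$ and $\alpha$, an excess of $\binom{k+1}2\alpha-k$ can be necessary. More generally, $\gamma_k$ determines the worst-case excess, up to a constant factor and an additive $k$, in every class of underlying graphs closed under taking induced subgraphs and adding universal vertices. See Section 3.
2. We also have $\gamma_k(D)\le k\overline\Delta(D)+\binom{k+1}2$, so Theorem 1.2 contains Theorem 1.1 apart from the values of the constants.
3. The algorithm in (1) has approximation ratio at most $1+900(k+1)\alpha(D)/n$. This is better than the ratio $1+1/k$ of Cheriyan and Thurimella [5] when $n>900k(k+1)\alpha(D)$.

The main structural step is the following theorem.

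**Theorem 1.4.** *Let $D$ be a strongly $k$-connected digraph and $R\subseteq V(D)$. There are a set $W\supseteq R$ with $|W|\le|R|+128\gamma_k(D)$ and a strongly $k$-connected digraph $D'\supseteq D[W]$ on $W$ such that $D$ contains a subdivision of $D'$ with branch vertices $W$.*

The plan of combining a small dominating part, a sparse linkage structure and some long paths comes from [11, 12]. The constructions there need almost all pairs of vertices to be adjacent, so we replace each of them. We adapt the quasi-kernel argument of Chvátal and Lovász [6], the Gallai–Milgram theorem [9], and the uncrossing of set pairs of Frank and Jordán [8]. Our use of Mader's theorem on critical edges follows [5], and Lemma 5.4 is related to the fractional domination theorem of Harutyunyan, Le, Newman, and Thomassé [10]. Zhou, Bang-Jensen, and Gao [15] also use splitting-off to reduce dense digraphs, for a decomposition problem.

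**Organization of the paper.** Section 2 collects tools, and Section 3 gives the lower bounds. Section 4 outlines the proof. Section 5 constructs the objects we need and proves Theorem 1.4. Theorem 1.2 is proved in Section 6, and Section 7 discusses what remains open.

## 2. Preliminaries

### 2.1. Basic notions and lemmas

Digraphs have no loops or parallel edges, but may have 2-cycles. Directed multigraphs may have parallel edges. For a vertex set $A$ of $H$, let $N_H^+(A)$ be the set of vertices outside $A$ with an in-neighbour in $A$, and let $N^+_H[A]:=A\cup N_H^+(A)$. Let $d_H^+(A)$ be the number of edges leaving $A$. We define $N^-_H$ and $d^-_H$ by reversing all edges. The functions $|N_H^\pm(A)|$ and $d_H^\pm(A)$ are submodular.

A digraph is *strongly $k$-connected* if it has more than $k$ vertices and remains strongly connected after deleting any fewer than $k$ of them. A directed multigraph is *strongly $k$-arc-connected* if $d^+(A)\ge k$ for every nonempty proper vertex subset $A$. A vertex is *balanced* if its in-degree equals its out-degree.

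A *path partition* of $U$ is a family of disjoint directed paths whose vertex sets partition $U$, with single vertices allowed as paths. We write $x_+:=\max(x,0)$, and $t(A):=\sum_{v\in A}t(v)$ for a function $t$ on vertices.

Throughout,
$$V:=V(D),\qquad \gamma:=\gamma_k(D),\qquad \beta:=\gamma/k .$$
If $D'$ has vertex set $W\subseteq V$ and contains $D[W]$, then $\gamma_k(D')\le\gamma$.

**Lemma 2.1.** *For every directed multigraph $D$, the following hold.*

1. *$k\alpha(D)\le\gamma\le\binom{k+1}2\alpha(D)$ and $\gamma\le k\overline\Delta(D)+\binom{k+1}2$. In particular $1\le\beta\le\gamma$.*
2. *$\sum_v(k-d^+_D(v))_+\le\gamma$, and likewise for in-degrees.*
3. *Let $c\ge1$ and $w:V\to[0,1]$. If $\sum_{uv\in E(UG(D))}w(u)w(v)\le ck\,w(V)$, then $w(V)\le4c\beta$. In particular, $e(X)\le ck|X|$ implies $|X|\le4c\beta$.*

*Proof.* (1) An independent set gives the lower bound. Partition any $X$ into sets $I_1,I_2,\dots$, each a maximal independent subset of what remains. A vertex of $I_j$ has at least $j-1$ neighbours in earlier sets, so
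$$k|X|-e(X)\le\sum_j(k-j+1)|I_j|\le\tbinom{k+1}2\alpha(D).$$
For the last bound, note that in any ordering of $X$, the $i$th vertex has at least $(i-1-\overline\Delta(D))_+$ earlier neighbours.

(2) Apply the definition of $\gamma$ to the set of vertices of out-degree less than $k$.

(3) Put each $v$ into $X$ independently with probability $w(v)/(2c)$. The expectation of $k|X|-e(X)$ is at least $kw(V)/(4c)$. ∎

We use the Gallai–Milgram theorem [9]: every digraph $G$ has a path partition with at most $\alpha(G)$ paths.

### 2.2. Critical edges and splitting-off

Represent a digraph by the bipartite graph that has two copies $v',v''$ of each vertex and an edge $u'v''$ for each edge $uv$. An *alternating cycle* is a set of edges forming a cycle in this representation.

**Theorem 2.2** (Mader [14]; see also [2, 5]). *Let $C$ be an alternating cycle in a strongly $k$-connected digraph $H$. If $H-e$ is not strongly $k$-connected for every $e\in C$, then some edge of $C$ has a tail of out-degree $k$ or a head of in-degree $k$.*

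**Lemma 2.3.** *Let $H_0$ be a spanning subgraph of a strongly $k$-connected digraph $H$, and suppose every edge of $H$ outside $H_0$ has both ends in $W$. Then $H_0$ can be made strongly $k$-connected by adding at most*
$$2|W|+\sum_v(k-d^+_{H_0}(v))_++\sum_v(k-d^-_{H_0}(v))_+$$
*edges of $H$.*

*Proof.* Add an inclusion-minimal set of edges. The two sums bound the numbers of added edges whose tail ends up with out-degree $k$, or whose head ends up with in-degree $k$. By Theorem 2.2, the other added edges form a forest on at most $2|W|$ vertices of the bipartite representation. ∎

**Theorem 2.4** (Mader [13]). *Let $v$ be a balanced vertex of a strongly $k$-arc-connected directed multigraph. The edges entering $v$ can be paired with the edges leaving $v$ so that replacing each pair $uv,vw$ by $uw$, and deleting $v$ and all loops, leaves a strongly $k$-arc-connected directed multigraph.*

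A directed multigraph on $W\subseteq V(H)$ is *routed in $H$* if its edges $uv$ are represented by pairwise edge-disjoint paths of $H$ from $u$ to $v$, with all internal vertices outside $W$. The operation in Theorem 2.4 keeps balanced vertices balanced. Applying it repeatedly and shortening the resulting trails to paths gives the following.

**Corollary 2.5.** *If $H$ is strongly $k$-arc-connected and every vertex outside a nonempty set $W$ is balanced, then some strongly $k$-arc-connected directed multigraph on $W$ is routed in $H$.*

### 2.3. Uncrossing

A *pair* $(A,B)$ consists of two disjoint nonempty vertex sets, its *tail* $A$ and *head* $B$. Write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. Two pairs are *dependent* if their tails intersect and their heads intersect, and *independent* otherwise. For dependent pairs define
$$(A,B)\wedge(A',B'):=(A\cap A',B\cup B'),\qquad (A,B)\vee(A',B'):=(A\cup A',B\cap B').$$
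Two pairs *cross* if they are dependent and incomparable. A family is *cross-free* if no two of its members cross. The next lemma is standard.

**Lemma 2.6.** *Let $\mathcal L$ be cross-free, and let $\sigma$ cross $\lambda\in\mathcal L$. Then each of $\sigma\wedge\lambda$ and $\sigma\vee\lambda$ crosses fewer members of $\mathcal L$ than $\sigma$ does.*

*Proof.* By symmetry it suffices to treat $\sigma\wedge\lambda$. This pair does not cross $\lambda$, so it is enough to show that every $\mu\in\mathcal L$ crossing $\sigma\wedge\lambda$ also crosses $\sigma$.

Write $\sigma=(A,B)$, $\lambda=(A',B')$ and $\mu=(A'',B'')$. Then $A''$ meets $A\cap A'$, and neither $\sigma\le\mu$ nor $\lambda\le\mu$ holds. As $\mu$ does not cross $\lambda$, there are two cases.

- If $\mu\le\lambda$, then $B''\supseteq B'$ meets $B$. Also $\mu\not\le\sigma$, since otherwise $\mu\le\sigma\wedge\lambda$.
- If $B''\cap B'=\emptyset$, then $B''$ meets $B$, since it meets $B\cup B'$. Also $\mu\not\le\sigma$, since $B$ meets $B'$.

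In both cases $\mu$ crosses $\sigma$. ∎

## 3. Lower bounds

We use the construction of [3, 11] with an arbitrary middle part.

**Proposition 3.1.** *Let $G$ be an oriented graph and $n\ge|V(G)|+4k+2$. There is a strongly $k$-connected $n$-vertex oriented graph $D$, whose underlying graph arises from $UG(G)$ by adding universal vertices, in which every spanning subgraph with all in- and out-degrees at least $k$ has excess at least $k|V(G)|-|E(G)|-k$.*

*Proof.* Place the new vertices in two strongly $k$-connected tournaments $T_1,T_2$, each of order at least $2k+1$. Add all edges from $T_1$ to $G$, from $G$ to $T_2$, and from $T_1$ to $T_2$. Then reverse $k$ disjoint edges between $T_1$ and $T_2$. After deleting fewer than $k$ vertices, both tournaments remain strongly connected and are still joined in both directions. Hence $D$ is strongly $k$-connected.

Let $A:=V(G)\cup V(T_2)$ and $B:=V(G)\cup V(T_1)$. Exactly $|E(G)|+k$ edges have their tail in $A$ and their head in $B$. A subgraph as in the statement therefore has at least $k|A|+k|B|-|E(G)|-k$ edges, and $|A|+|B|=n+|V(G)|$. ∎

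If $G$ consists of $\alpha$ disjoint tournaments of order $k$, then $\alpha(D)=\alpha$ and the excess is at least $\binom{k+1}2\alpha-k$. If $G$ is an orientation of the subgraph induced by a set attaining $\gamma_k$ in a given graph, the excess is at least $\gamma_k-k$. Together with Theorem 1.2, this proves the first item of the Remark.

## 4. Brief idea of the proof of Theorem 1.2

A union of $k$ path partitions has fewer than $kn$ edges. We choose the partitions so that they have $O(\gamma)$ paths in total, and every vertex is robustly connected to and from the ends of these paths. Each end can then be attached, with at most two edges, to a small set $R$ called a *centre*.

It remains to connect the vertices of $R$ to each other. This may require very long paths, so these must already lie in the partitions. Theorem 1.4 makes them internally disjoint, and their interiors then fit into the first partition. All other connections lie inside a set of $O(\gamma)$ vertices, where Lemma 2.3 reduces them to $O(\gamma)$ edges.

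For arc-connectivity the long paths may share vertices, and we pay whenever a vertex lies on more than $k$ of them. We start from an optimal subgraph, of excess $\xi$, and choose $R$ to dominate its vertices of large degree. We then build a subgraph of excess $O(\gamma)+\xi/7$, which forces $\xi=O(\gamma)$.

## 5. Basic objects in the construction

### 5.1. Centres

**Definition 5.1.** A vertex is *close* to $R$ if it lies in $R$ or has at least $k$ out-neighbours in $R$. The set $R$ is an *out-centre* if every vertex is close to $R$ or has at least $k$ out-neighbours that are close to $R$. A *centre* is an out-centre of both $D$ and its reverse.

A superset of a centre is again a centre.

**Lemma 5.2.** *Every directed multigraph $D$ has a centre of size at most $16\beta$.*

*Proof.* Scan the vertices in any order, putting a vertex into $K$ if it has fewer than $k$ out-neighbours already in $K$. Then scan $K$ in the reverse order, putting a vertex into $R$ if it has fewer than $k$ out-neighbours already in $R$.

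Every vertex of $K$ is close to $R$, and every other vertex has $k$ out-neighbours in $K$. Thus $R$ is an out-centre. A vertex of $R$ has fewer than $k$ earlier and fewer than $k$ later out-neighbours in $R$. So $e(R)\le2k|R|$, and $|R|\le8\beta$ by Lemma 2.1(3). Take the union with an out-centre of the reverse of $D$. ∎

The next lemma repairs each missing unit of connectivity with two edges, regardless of $k$.

**Lemma 5.3.** *Let $R$ be an out-centre of $D$, let $H$ be a spanning subgraph, and let $t:V\to\mathbb Z_{\ge0}$. Let $f(A)$ denote either $|N_H^+(A)|$ throughout or $d_H^+(A)$ throughout. Suppose*
$$f(A)+t(A)\ge k\quad\text{for all nonempty }A\subseteq V\setminus R.\tag{5.1}$$
*Then we can add at most $2t(V)$ edges of $D$ to $H$ so that $f(A)\ge k$ for all such $A$.*

*Proof.* Take $z\notin R$ with $t(z)>0$. It suffices to add at most two edges so that (5.1) still holds when $t(z)$ is decreased by one.

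Let $\mathcal T$ be the family of sets $A\subseteq V\setminus R$ that contain $z$ and attain equality in (5.1). We must increase $f(A)$ for every $A\in\mathcal T$, and may assume $\mathcal T\ne\emptyset$. By submodularity, $\mathcal T$ is closed under unions and intersections. Let $A_0$ and $A_1$ be its smallest and largest members. All members satisfy $f(A)\le k-1$.

A close vertex $y\in A_1$ has $k$ out-neighbours in $R$. Hence it has an edge $e_y$ into $R$ whose head is outside $N_H^+[A_1]$ (if $f=|N^+_H|$), or which is not in $H$ (if $f=d^+_H$). Adding $e_y$ increases $f(A)$ for every $A\in\mathcal T$ containing $y$. If $z$ is close, we add $e_z$ and are done. Otherwise let $Y$ be a set of $k$ close out-neighbours of $z$.

*Suppose $f=d_H^+$.* Some edge $zy$ with $y\in Y$ is not an edge of $H$ leaving $A_0$. Add $zy$ if it is not in $H$, and add $e_y$ if $y\in A_1$. Members of $\mathcal T$ containing $y$ gain $e_y$. If a member avoids $y$, then $y\notin A_0$, so $zy$ is new and that member gains $zy$.

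*Suppose $f=|N_H^+|$.* If some $y\in Y$ lies outside $N_H^+[A_1]$, add $zy$. So assume $Y\subseteq N_H^+[A_1]$. For $A,A'\in\mathcal T$, equality in the submodular inequality gives
$$N_H^+[A\cap A']=N_H^+[A]\cap N_H^+[A'].$$
Hence for each $y\in Y$ there is a smallest $A_y\in\mathcal T$ with $y\in N^+_H[A_y]$.

The union $A^*$ of these sets lies in $\mathcal T$, and $Y\subseteq N_H^+[A^*]$. Since $|N_H^+(A^*)|<k$, there are $y,y'\in Y$ with $y'\in A_y$. Add $zy$ and $e_{y'}$. For $A\in\mathcal T$, either $y\notin N_H^+[A]$, and then $zy$ increases $f(A)$, or $A\supseteq A_y\ni y'$, and then $e_{y'}$ does. ∎

For arc-connectivity we also need domination in one step.

**Lemma 5.4.** *Every directed multigraph $D$ has a set $R$ with $|R|\le96\beta+|V|/(1800k)$ such that every vertex outside $R$ has at least $5k$ out-neighbours in $R$.*

*Proof.* Map $w\in[0,1]^V$ to the vector whose $v$-coordinate is the point of $[0,1]$ nearest to $w(v)+24k-w(N^+_D(v))$. By Brouwer's theorem, this map has a fixed point $w$. It satisfies
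$$w(v)>0\ \Rightarrow\ w(N_D^+(v))\le24k,\qquad w(v)<1\ \Rightarrow\ w(N_D^+(v))\ge24k.$$
The first implication and Lemma 2.1(3) give $w(V)\le96\beta$.

Select each $v$ independently with probability $w(v)$. By Chernoff's inequality, a vertex with $w(v)<1$ has fewer than $5k$ selected out-neighbours with probability at most
$$\exp\bigl(-(19/24)^2\cdot12k\bigr)\le e^{-7.5k}\le 1/(1800k).$$
Let $R$ consist of the selected vertices and all vertices with fewer than $5k$ selected out-neighbours. Its expected size is at most the claimed bound. ∎

### 5.2. Anchored subgraphs

**Definition 5.5.** Let $H$ be a spanning subgraph of a digraph $D$, and let $s,t:V\to\mathbb Z_{\ge0}$. The triple $(H,s,t)$ is *$j$-anchored* if every nonempty $A\subseteq V$ satisfies
$$|N_H^+(A)|+t(A)\ge j\quad\text{and}\quad|N_H^-(A)|+s(A)\ge j.$$

For a path partition $P$, let $s_P$ and $t_P$ be the indicator functions of the first and last vertices of its paths. Every path partition of $V$ gives a $1$-anchored triple $(P,s_P,t_P)$. The following lemma is a Gallai–Milgram theorem for higher connectivity.

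**Lemma 5.6.** *Let $0\le j<k$, and let $(H,s,t)$ be $j$-anchored. Then $D$ has a path partition $P$ with at most $8\beta$ paths such that $(H\cup P,s+s_P,t+t_P)$ is $(j+1)$-anchored.*

*Proof.* Call a nonempty set $A$ *out-tight* if $|N_H^+(A)|+t(A)=j$, and *in-tight* if $|N_H^-(A)|+s(A)=j$. By submodularity, the union of two intersecting out-tight sets is out-tight, and likewise for in-tight sets.

A path partition *covers* an out-tight set $A$ unless every vertex of $A$ has a successor in the partition and this successor lies in $N_H^+[A]$. Covering an in-tight set is defined with predecessors and $N_H^-$. Call a partition *valid* if it covers all out-tight and in-tight sets. A valid partition gives a $(j+1)$-anchored triple, and the partition into single vertices is valid. Let $P=\{P_1,\dots,P_p\}$ be valid with $p$ minimum.

Choose a maximal set $T$, containing the last vertices of $P$, such that for every $z\in T$ there is a valid partition $P^z$ with the following properties:

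- $P^z$ has the same first vertices as $P$, and has $z$ as a last vertex;
- $P^z$ contains every edge of $P$ whose tail is outside $T$.

Let $x_i$ be the first vertex of $P_i$ in $T$, and let $I_i$ be the initial segment of $P_i$ ending at $x_i$. In every $P^z$, the paths $I_1,\dots,I_p$ are initial segments of distinct paths.

Suppose $x_ix_l\in E(D)$. Obtain a path partition $P'$ from $P^{x_i}$ by deleting the edge entering $x_l$, if there is one, and adding $x_ix_l$. Then $P'$ is not valid. Indeed, if no edge was deleted, $P'$ has $p-1$ paths. Otherwise the predecessor of $x_l$ on $I_l$ is a last vertex of $P'$, and validity would allow us to add it to $T$.

*Case 1: $P'$ fails to cover an out-tight set $A$.* The tail of the deleted edge is not in $A$. Since $P^{x_i}$ covers $A$, we have $x_i\in A$, and hence $x_l\in N_H^+[A]$. Moreover, $A$ belongs to the family $\mathcal A_i$ of out-tight sets $A\ni x_i$ in which every vertex other than $x_i$ has a $P^{x_i}$-successor in $N_H^+[A]$.

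This family is closed under unions, so it has a largest member $\hat A$. Every path of $P^{x_i}$ that meets $N_H^+[\hat A]$, except possibly the one ending at $x_i$, meets $N_H^+(\hat A)$. As $|N_H^+(\hat A)|\le j$, Case 1 occurs for at most $j$ values of $l$ when $i$ is fixed.

*Case 2: $P'$ fails to cover an in-tight set $B$.* Only the predecessor of $x_l$ has changed, so $x_l\in B$ and $x_i\in N_H^-[B]$. Moreover, $B$ belongs to the family $\mathcal B_l$ of in-tight sets $B\ni x_l$ in which every vertex other than $x_l$ that lies on $I_1\cup\dots\cup I_p$ has a $P$-predecessor in $N^-_H[B]$.

This family does not depend on $i$. It is closed under unions, so it has a largest member $\hat B$. If $i\neq l$ and $x_i\in N_H^-[\hat B]$, then $I_i$ meets $N_H^-(\hat B)$. Thus Case 2 occurs for at most $j$ values of $i$ when $l$ is fixed.

Therefore $e(\{x_1,\dots,x_p\})\le2jp\le 2kp$, and Lemma 2.1(3) gives $p\le8\beta$. ∎

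This proof yields a polynomial-time algorithm. Start from the partition into single vertices, and store one partition $P^z$ for each $z\in T$. Validity can be tested by maximum flow computations. Each valid $P'$ either enlarges $T$, or lowers $p$, in which case we restart from $P'$.

### 5.3. Cores

In this subsection $D$ is a strongly $k$-connected digraph. A *separation* is a pair $(A,B)$ with no edge from $A$ to $B$. Its *separator* $V\setminus(A\cup B)$ has at least $k$ vertices. The separation is *tight* if the separator has exactly $k$ vertices, in which case the separator equals both $N^+(A)$ and $N^-(B)$. A separation *passes through* the vertices of its separator.

Let $\sigma,\lambda$ be dependent tight separations. Then $\sigma\wedge\lambda$ and $\sigma\vee\lambda$ are separations, and
$$\text{each vertex lies in as many separators of }\sigma\wedge\lambda,\ \sigma\vee\lambda\text{ as of }\sigma,\ \lambda.\tag{5.2}$$
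In particular, both are tight.

Call $v$ *irreducible* if two independent tight separations pass through it, and *reducible* otherwise.

**Lemma 5.7.** *Suppose $|V|\ge k+2$ and $v$ is reducible. Then either $D-v$ is strongly $k$-connected, or there is a path $uvw$ in $D$ such that $D-v+uw$ is strongly $k$-connected.*

*Proof.* A separation of $D-v$ with a separator of size less than $k$ is a tight separation of $D$ through $v$. If there is none, we are done.

Otherwise, by (5.2), the tight separations through $v$ are closed under $\wedge$ and $\vee$. So they have a smallest tail and a smallest head. Choose an in-neighbour $u$ of $v$ in the smallest tail and an out-neighbour $w$ of $v$ in the smallest head. The edge $uw$ goes from the tail to the head of every tight separation through $v$. ∎

**Lemma 5.8.** *At most $128\gamma$ vertices are irreducible.*

*Proof.* Let $\mathcal L$ be a maximal cross-free family of tight separations.

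**Claim 1.** *Two independent members of $\mathcal L$ pass through each irreducible vertex $v$.*

*Proof of Claim 1.* Choose independent tight separations $\sigma=(A,B)$ and $\sigma'=(A',B')$ through $v$ with the fewest crossings with members of $\mathcal L$ in total. Suppose, say, that $\sigma$ crosses $\lambda=(L,L^*)\in\mathcal L$. By reversing all edges, we may assume $A\cap A'=\emptyset$.

If $\sigma\wedge\lambda$ passes through $v$, replace $\sigma$ by it. It is independent of $\sigma'$.

Otherwise $v\in L^*$, and $\tau:=\sigma\vee\lambda$ passes through $v$. If $\tau$ and $\sigma'$ were dependent, then $\tau\wedge\sigma'$ would be a tight separation through $v$ with tail $L\cap A'$. Then $v$ would have an in-neighbour in $L$, contrary to $v\in L^*$. So we may replace $\sigma$ by $\tau$.

Both replacements contradict Lemma 2.6 and the choice of $\sigma,\sigma'$. Hence neither separation crosses a member of $\mathcal L$, and both belong to $\mathcal L$. ∎

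Let $X$ be the set of irreducible vertices, which we may assume is nonempty. For each $v\in X$, fix two separations as in Claim 1. Their separators contain at most $2k-2$ vertices other than $v$. By Turán's theorem, there is $Y\subseteq X$ with $|Y|\ge|X|/(4k-3)$ such that, for every $v\in Y$, both separators of $v$ meet $Y$ only in $v$. It suffices to prove $|Y|\le32\beta$.

Fix $\rho\in Y$. For each $v\in Y\setminus\{\rho\}$ and each of its two separations, take the side not containing $\rho$. Call it an *out-fragment* if it is the tail and an *in-fragment* if it is the head. Call $v$ its *owner*. The owner of an out-fragment $A$ is the only vertex of $Y$ in $N^+(A)$.

The separations giving out-fragments all have $\rho$ in their heads. Hence the out-fragments form a laminar family, and two out-fragments with the same owner are disjoint. Call an out-fragment $A$ *ordinary* if it has a parent $\hat A$ in this family and is the only child of $\hat A$. Make the same definitions for in-fragments.

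Choose one vertex from each minimal out-fragment. Each chosen vertex has at most $k$ chosen out-neighbours, so there are at most $4\beta$ minimal out-fragments by Lemma 2.1(3). A rooted forest with $\ell\ge 1$ leaves has at most $2\ell-1$ nodes that are roots or have a sibling. Thus at most $8\beta-1$ out-fragments are not ordinary, and the same holds for in-fragments.

**Claim 2.** *Let $A,A'$ be out-fragments, and let $v$ own $A$. If $A\subsetneq A'$, then $v\in A'$. If $A$ is ordinary and $v\in A'$, then $A\subsetneq A'$. The same holds for in-fragments.*

*Proof of Claim 2.* If $A\subsetneq A'$, then $v\in N^+[A']$ and $v$ does not own $A'$. Hence $v\in A'$.

Now let $A$ be ordinary and $v\in A'$. Both $A'$ and $\hat A$ contain $v$, so they are nested. If $A'\subsetneq\hat A$, then $A'\subseteq A$, which is impossible since $v\notin A$. So $A'\supseteq\hat A$. ∎

Consider a vertex $v$ both of whose fragments are ordinary. It cannot own two out-fragments $A,A'$. Otherwise Claim 2 gives $v\in\hat A$ and then $A'\subsetneq\hat A$, so $A'\subseteq A$, although they are disjoint. The same applies to in-fragments. So $v$ owns one out-fragment $A_v$ and one in-fragment $B_v$. Independence of its two separations means
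$$A_v\subseteq N^-[B_v]\qquad\text{or}\qquad B_v\subseteq N^+[A_v].$$

Let $Y_1$ be the set of such vertices satisfying the first inclusion, and let $vy$ be an edge inside $Y_1$. We claim that
$$y\text{ owns }\hat A_v\qquad\text{or}\qquad v\text{ owns }\hat B_y.\tag{5.3}$$
Suppose $y$ does not own $\hat A_v$. Since $v\in\hat A_v$, we get $y\in\hat A_v$. By Claim 2, $A_y\subsetneq\hat A_v$, so $A_y\subsetneq A_v$, and therefore $y\in A_v\subseteq N^-[B_v]$. As $y$ does not own $B_v$, we have $y\in B_v$. By Claim 2 again, $\hat B_y\subseteq B_v$. Thus $v\notin\hat B_y$ while $y\in\hat B_y$, so $v$ owns $\hat B_y$. This proves (5.3).

By (5.3), $e(Y_1)\le2|Y_1|$, and so $|Y_1|\le8\beta$. By symmetry, at most $8\beta$ vertices satisfy the second inclusion. Altogether,
$$|Y|\le1+2(8\beta-1)+16\beta\le32\beta.\qquad∎$$

*Proof of Theorem 1.4.* We maintain a strongly $k$-connected digraph $D'\supseteq D[W]$ on a set $W\supseteq R$, together with a subdivision of $D'$ in $D$. Initially $D'=D$. At every stage $\gamma_k(D')\le\gamma$.

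While $|W|>|R|+128\gamma$, Lemma 5.8 gives a reducible vertex $v\notin R$ of $D'$. Remove it using Lemma 5.7. If a new edge $uw$ is added, represent it by joining the paths that represent $uv$ and $vw$. The representing paths remain internally disjoint. ∎

### 5.4. Skeletons

The following lemma takes the place of Theorem 1.4 for arc-connectivity.

**Lemma 5.9.** *Let $D'$ be a strongly $k$-arc-connected directed multigraph on $W$, and let $\emptyset\ne R\subseteq W$. Suppose every vertex outside $R$ has at least $5k$ out-neighbours and at least $5k$ in-neighbours in $R$. Then there is $R'\supseteq R$ with $|R'|\le17|R|$ such that a strongly $k$-arc-connected directed multigraph on $R'$ is routed in $D'$ by at most $2k|R'|$ paths. Moreover, if $q(v)$ counts these paths through $v$, then*
$$\sum_{v\notin R'}(q(v)-k)_+\le8k|R|+2k|R'|.$$

*Proof.* For each $v\notin R$, put into $J$ exactly $3k$ edges from $v$ to $R$ and exactly $3k$ edges from $R$ to $v$. Let $F\subseteq E(D')\setminus J$ be minimal such that $(W,J\cup F)$ is strongly $k$-arc-connected.

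**Claim.** *There is $F_0\subseteq F$ with $|F_0|\le8k|R|$ such that all in- and out-degrees in $F\setminus F_0$ are at most $k$.*

*Proof of the Claim.* We work in $J\cup F$. A *tight cut* is a pair $(A,W\setminus A)$ with $d^+(A)=k$, and its edges are those leaving $A$. By the choice of $J$, both sides of a tight cut meet $R$.

Let $\mathcal L$ be a maximal cross-free family of tight cuts. By minimality, every edge of $F$ lies in a tight cut. If two tight cuts cross, then by submodularity their meet and join are tight and together contain all edges of the two cuts. By Lemma 2.6, every edge of $F$ therefore lies in a cut of $\mathcal L$.

Fix $\rho\in R$, and represent each cut of $\mathcal L$ by its side not containing $\rho$. The side has *out-type* if it is the tail, and *in-type* if it is the head. These sides form a laminar family, so they have at most $2|R|$ distinct intersections with $R$, which we call *traces*.

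Group the sides by trace and type. This gives at most $4|R|$ classes, each of them a chain. Let $F_0$ consist of the edges of $F$ that lie in the cut of the smallest or the largest member of some class. Then $|F_0|\le8k|R|$.

The *zone* of a class is its largest member minus its smallest member, and is disjoint from $R$. An edge of $F\setminus F_0$ in a cut of some class has both ends in that zone, since it lies in neither extreme cut.

We show that distinct classes have disjoint zones. Suppose first that their traces differ. Then their largest members are disjoint, or by laminarity the largest member of one lies inside the smallest member of the other. Now suppose that $v$ lies in both zones with a common trace $T$. Since $v$ is in the largest out-type member, it sends at most $k$ edges to $R\setminus T$. Since $v$ is outside the smallest in-type member, it sends at most $k$ edges to $T$. This contradicts the choice of $J$.

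Consequently, all edges of $F\setminus F_0$ at a vertex $v$ lie in cuts of a single class. If this class has out-type, the edges leaving $v$ all leave its smallest member containing $v$, and the edges entering $v$ all leave its largest member avoiding $v$. So there are at most $k$ of each. The case of in-type is symmetric. ∎

Let $R'$ consist of $R$ and all vertices whose in- or out-degree in $F$ exceeds $2k$. Each added vertex meets more than $k$ edges of $F_0$, so $|R'|\le17|R|$.

Every $v\notin R'$ has at least $2k$ edges to $R$ and at least $2k$ edges from $R$ outside $J$. By adding such edges to $J\cup F$, we can balance every vertex outside $R'$. Corollary 2.5 and Dalmazzo's bound now give the required routing by at most $2k|R'|$ paths.

A path through $v\notin R'$ leaves $v$ along an edge of $F\setminus F_0$, an edge of $F_0$, or an edge into $R$. At most $k$ paths do the first. An edge into $R$ is the last edge of its path. Hence $\sum_{v\notin R'}(q(v)-k)_+\le|F_0|+2k|R'|$. ∎

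## 6. Proof of the main result

*Proof of Theorem 1.2(1).* Let $R$ be a centre with $|R|\le16\beta$. Theorem 1.4 gives $D'$ on a set $W\supseteq R$ with $|W|\le144\gamma$. By Lemma 2.3 with $H_0=D[W]$, and Lemma 2.1(2), we may assume that the number $L$ of edges of $D'$ outside $D[W]$ satisfies
$$L\le2|W|+2\gamma.$$
These edges are represented by internally disjoint paths of length at least two, which we call *links*.

Let $P_1$ be a path partition of $V$ consisting of the interiors of the links and at most $8\beta$ further paths. These further paths exist by Lemma 5.6 with $j=0$, applied to the subgraph induced by the remaining vertices. The triple $(P_1,s_{P_1},t_{P_1})$ is $1$-anchored.

Applying Lemma 5.6 another $k-1$ times gives a $k$-anchored triple $(H,s,t)$. Here $H$ is a union of $k$ path partitions with $p\le L+8\gamma$ paths in total. Thus
$$|E(H)|\le kn-p,\qquad s(V)=t(V)=p.$$

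Apply Lemma 5.3 in both directions, adding at most $4p$ edges. Then add the first and last edge of each link. The resulting digraph $H_0$ contains all links and satisfies
$$|N_{H_0}^+(A)|,\ |N_{H_0}^-(A)|\ge k\quad\text{for all nonempty }A\subseteq V\setminus R.\tag{6.1}$$

We claim that $H_0\cup D[W]$ is strongly $k$-connected. Let $|S|<k$ and $u,v\notin S$. The set of vertices reachable from $u$ in $H_0-S$ has all its outside out-neighbours in $S$. By (6.1), it contains some $u'\in R$. Likewise, some $v'\in R$ reaches $v$ in $H_0-S$. If $u'\ne v'$, Menger's theorem gives $k$ internally disjoint paths from $u'$ to $v'$ in $D'$. They give $k$ such paths in its subdivision, which lies in $H_0\cup D[W]$. One of these avoids $S$, proving the claim.

By (6.1), only vertices of $R$ can have in- or out-degree less than $k$ in $H_0$. So Lemma 2.3 makes $H_0$ strongly $k$-connected with at most $2|W|+2k|R|\le2|W|+32\gamma$ more edges. The excess is at most
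$$3p+2L+2|W|+32\gamma\le5L+2|W|+56\gamma\le12|W|+66\gamma\le1794\gamma.$$

Every step takes polynomial time. The centre is found greedily, and the algorithm for Lemma 5.6 was given above. Each step in Theorem 1.4 and Lemmas 2.3 and 5.3 can be found by testing polynomially many candidates with maximum flow computations. ∎

*Proof of Theorem 1.2(2).* Let $H$ be a strongly $k$-arc-connected spanning subgraph of minimum excess $\xi$. Let $R_0$ be a centre with $|R_0|\le16\beta$. Let $W$ consist of $R_0$ and all vertices whose in- or out-degree in $H$ exceeds $k$. Then $|W|\le16\beta+2\xi$.

By Corollary 2.5, a strongly $k$-arc-connected directed multigraph on $W$ is routed in $H$. Adding the unused edges of $D[W]$ gives $D'\supseteq D[W]$, routed in $D$. Every vertex outside $W$ lies on at most $k$ of the routing paths.

Apply Lemma 5.4 to $D[W]$ and to its reverse, and let $R$ be the union of $R_0$ and the two resulting sets. Then
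$$k|R|\le208\gamma+|W|/900\le209\gamma+\xi/450.\tag{6.2}$$

Apply Lemma 5.9 to $D'$ and $R$. Replace the edges of the resulting paths by their routing paths in $D$, and shorten the trails to paths. We obtain a set $R'\supseteq R$ with $|R'|\le17|R|$, and a family $\mathcal Q$ of at most $2k|R'|$ paths that routes in $D$ a strongly $k$-arc-connected directed multigraph on $R'$. If $q(v)$ counts the paths of $\mathcal Q$ through $v$, then
$$\sum_{v\notin R'}(q(v)-k)_+\le8k|R|+2k|R'|,\tag{6.3}$$
because vertices outside $W$ contribute nothing.

For $j=1,\dots,k$ in turn, choose a path partition $P_j$ of
$$U_j:=\{v\notin R':q(v)<j\}$$
that uses no edge of $\mathcal Q$ or of the earlier partitions. Each vertex of $U_j$ is the tail of fewer than $k$ edges already used. So a subset $X\subseteq U_j$ spanning no unused edge has $e(X)\le k|X|$, and hence $|X|\le4\beta$. By the Gallai–Milgram theorem, we can choose $P_j$ with at most $4\beta$ paths. The total number $p$ of these paths is at most $4\gamma$.

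Let $H_1$ be the spanning subgraph formed by $\mathcal Q$ and $P_1,\dots,P_k$. Let $t(v)$ count the paths of the partitions that end at $v$. A vertex $v\notin R'$ lies on $q(v)+(k-q(v))_+\ge k$ of our edge-disjoint paths. If $v\in A\subseteq V\setminus R'$, each of them either leaves $A$ or is a partition path ending in $A$. Thus $d^+_{H_1}(A)+t(A)\ge k$. The symmetric statement holds for entering edges.

Since $R'$ is a centre, Lemma 5.3 lets us add at most $4p$ edges so that every nonempty set disjoint from $R'$ has at least $k$ leaving and $k$ entering edges. If both a set and its complement meet $R'$, then at least $k$ paths of $\mathcal Q$ leave the set. The resulting subgraph is therefore strongly $k$-arc-connected.

Counting the edges of $H_1$ by their tails gives
$$|E(H_1)|\le|\mathcal Q|+k(n-|R'|)+\sum_{v\notin R'}(q(v)-k)_+-p.$$
By the minimality of $\xi$, together with (6.3) and (6.2),
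$$\xi\le3k|R'|+8k|R|+3p\le59k|R|+12\gamma\le12343\gamma+\tfrac{59}{450}\,\xi.$$
Hence $\xi\le15000\gamma$. ∎

## 7. Concluding remarks

### 7.1. Improving the constants

Theorem 1.2 determines the order of the worst-case excess, but not the constant. In particular, it does not recover the constant $2$ of Bessy and Thomassé, and it does not give the coefficient $1$ of $k\overline\Delta$ conjectured in [11]. An exact extension of their theorem might take the following form.

**Question 7.1.** Does every strongly $k$-connected $n$-vertex digraph $D$ have a strongly $k$-connected spanning subgraph with at most $kn+2\gamma_k(D)-2k$ edges?

### 7.2. Almost-regular spanning subgraphs

In the subgraphs given by Corollary 1.3, all but $O(k^2\alpha(D))$ vertices have in- and out-degree exactly $k$. For semicomplete digraphs, Kang [11] conjectured that $O(k)$ exceptional vertices, each of degree $O(k)$, suffice. Our results do not settle this, but they suggest a version for all digraphs.

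**Question 7.2.** Does every strongly $k$-connected digraph $D$ have a strongly $k$-connected spanning subgraph in which all but $O(k\alpha(D))$ vertices have in- and out-degree exactly $k$?
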